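\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{wendel}{Wendel's Theorem}
\newtheorem*{cohen}{Idempotent Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\QZ}{QZ}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Which groups are determined by their group algebras?}
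\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two second countable locally compact groups with trivial
quasi-centre are isomorphic as soon as their $L^1$-algebras are isomorphic,
whatever the norm of the isomorphism. In particular, a number field is
determined by the convolution algebra of its absolute Galois group. The
isomorphism of groups is obtained from an Euler characteristic of the kernel
of the algebra isomorphism. For general groups, not even the local structure
is determined. We also give complete invariants for the $L^1$-algebras of
locally compact abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

The group algebra of a locally compact group $G$ is the space $L^1(G)$ of
integrable functions, multiplied by convolution. As an algebra it may forget a
good deal about $G$: for a finite group it records only the degrees of the
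irreducible representations. Together with its norm, however, it forgets
nothing. Following work of Y.~Kawada \cite{Kawada} on positive isomorphisms,
one has:

\begin{wendel}[\cite{Wendel51,Wendel52}]
If there is an algebra isomorphism $L^1(G)\to L^1(H)$ of norm at most $1$,
then the topological groups $G$ and $H$ are isomorphic.
\end{wendel}

N.~Kalton and G.~Wood \cite{KW} replaced the bound $1$ by a constant close to
$1.25$, and by any constant below $\sqrt2$ for abelian groups; see also
\cite{Wood}. Contractive homomorphisms were described by F.~Greenleaf
\cite{Greenleaf} and R.~Stokke \cite{Stokke}. Without a bound on the norm, the
classical results concern abelian groups. A.~Beurling and H.~Helson \cite{BH}
showed that an abelian group with connected dual is determined by its algebra,
and P.~Cohen \cite{CohenHom} proved that every isomorphism between commutative
group algebras comes from a piecewise affine map of the duals.

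This leaves the isomorphism problem proper: what does the bare algebra
$L^1(G)$ know about $G$? We solve it here for two classes of groups which lie
at opposite ends of the subject. The first consists of the groups in which no
element other than the identity has an open centralizer. It contains the
connected groups with trivial centre, the groups
$\mathrm{PGL}_n(\mathbb{Q}_p)$, the nonabelian free profinite groups of at
most countable rank, and the absolute Galois groups of number fields. The
second is the class of abelian groups. In both classes the main difficulty is
caused by compact normal subgroups $K$, for each of which $L^1(G/K)$ is a
direct summand of $L^1(G)$. An isomorphism may shuffle these summands, and it
then induces no isomorphism of groups in any direct way.

\begin{conventions}
The groups $G$, $H$ and $Q$ are Hausdorff and locally compact. They are second
countable everywhere except in Sec.~\ref{sec:abelian}. Isomorphisms of groups
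are topological. Isomorphisms of algebras are complex linear, and are not
required to respect norms or involutions. We write $X(G)$ for the group of
continuous unitary characters of $G$, with the \emph{discrete} topology, and
regard $X(G/N)$ as a subgroup of $X(G)$. By $\ell^1(Q)$ we mean the group
algebra of $Q$ made discrete, and $\supp w$ is the countable set on which
$w\in\ell^1(Q)$ is nonzero. Convolution is denoted by juxtaposition.
\end{conventions}

\section{Summary of results}\label{sec:summary}

Let $G$ and $H$ be groups whose algebras $L^1(G)$ and $L^1(H)$ are isomorphic.
Finite groups are locally trivial, so they do not decide the following.

\begin{question}\label{Q1}
Are $G$ and $H$ locally isomorphic? If they are profinite, do they have
isomorphic open subgroups?
\end{question}

\begin{question}\label{Q2}
Which hypothesis on the groups, in place of a hypothesis on the norm,
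guarantees that $G\cong H$?
\end{question}

Our answers are phrased in terms of the {\bf quasi-centre} $\QZ(G)$ of Burger
and Mozes \cite{BM}, the normal subgroup formed by the elements whose
centralizer is open. It is the centre when $G$ is connected, and the union of
the finite conjugacy classes when $G$ is compact. Let $\cN(G)$ be the set of
closed normal subgroups $N$ with $\QZ(G/N)=1$. It contains $G$. It is closed
under arbitrary intersections, because quotient maps are open and so carry
quasi-centres into quasi-centres. We denote by $G^\flat$ the quotient of $G$
by the least member of $\cN(G)$, and put
\[
\iota(G):=\begin{cases}
[X(G):X(G^\flat)] & \text{if this index is finite,}\\
0 & \text{otherwise.}
\end{cases}
\]

\subsection{Main results}
Theorem~\ref{thm:main} states that $L^1(G)$ determines $\iota(G)$, and that it
determines the topological group $G^\flat$ whenever $\iota(G)\neq0$. This
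result and the examples which complement it give the following picture.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|}
\hline
$\QZ(G)$ and $\QZ(H)$ & Relation between $G$ and $H$ & Reference\\
\hline\hline
trivial & isomorphic & Cor.~\ref{cor:finite}\\
\hline
finite & isomorphic modulo quasi-centres & Cor.~\ref{cor:finite}\\
\hline
discrete & need not be locally isomorphic & Prop.~\ref{prop:examples}\\
\hline
\end{tabular}
\end{center}

Thus Question~\ref{Q1} has a positive answer for finite quasi-centres and a
negative one in general. In fact, a continuum of profinite groups, no two of
them locally isomorphic, share one group algebra. For abelian groups,
Thm.~\ref{thm:abelian} says exactly when two group algebras are isomorphic.

We do not classify all group algebras. For instance, $G^\flat$ is trivial when
$G$ is discrete or nilpotent, and Thm.~\ref{thm:main} says very little about
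such groups.

\section{A reminder on measures and cosets}\label{sec:reminder}

\subsection{The kernel of an isomorphism}
Let $T\colon L^1(G)\to L^1(H)$ be an isomorphism of algebras. Group algebras
are semisimple, so $T$ is bounded by the uniqueness of norm theorem
\cite{Johnson}. The algebra $M(G)$ of finite complex measures is the
multiplier algebra of $L^1(G)$ \cite{Wendel52}. Hence $T$ extends to a bounded
isomorphism $M(G)\to M(H)$, which we again call $T$. Put
$\pi(x):=T(\delta_x)$. For every bounded Borel function $k$ on $H$ and every
$\mu\in M(G)$,
\begin{equation}\label{eq:kernel}
\int_H k\;dT(\mu)=\int_G\Bigl(\int_H k\;d\pi(x)\Bigr)\,d\mu(x).
\end{equation}
Indeed, for $g=T(f)\in L^1(H)$ the map $x\mapsto\pi(x)g=T(\delta_xf)$ is norm
continuous, with integral $T(\mu)g$. This proves \eqref{eq:kernel} for the
functions $y\mapsto\int k'(yz)g(z)\,dz$ with $k'\in C_0(H)$, which are dense
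in $C_0(H)$. The monotone class theorem gives the general case. It also shows
that $\int k(z,y)\,d\pi(x)(y)$ is a Borel function of $(x,z)$ whenever
$k(z,y)$ is bounded and Borel.

\subsection{Atoms}
For a closed normal subgroup $N\subseteq G$ and $\chi\in X(G)$, define
\[
\Theta_{N,\chi}\colon M(G)\to\ell^1(G/N),\qquad
\Theta_{N,\chi}(\mu)(xN):=\int_{xN}\chi\,d\mu .
\]
This map multiplies a measure by $\chi$, pushes it to $G/N$, and discards the
continuous part. Continuous measures form an ideal, so $\Theta_{N,\chi}$ is a
surjective homomorphism of algebras.

Call a bounded family $(w_x)_{x\in G}$ in $\ell^1(Q)$ {\bf Borel} if
$(x,a)\mapsto w_x(a)$ is Borel on $G\times Q$. Such families will be
integrated pointwise, that is, $(\int w_x\,d\mu)(a):=\int w_x(a)\,d\mu(x)$.
The integral has norm at most $\|\mu\|\sup_x\|w_x\|$. By Fubini's theorem, it
commutes with left and right convolution by a fixed element of $\ell^1(Q)$.

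\subsection{Coset rings}\label{sec:cosets}
Let $\Gamma$ be a locally compact abelian group. Its {\bf coset ring} is the
Boolean algebra generated by the cosets of open subgroups. We write
$\cC(\Gamma)$ for the group of finite integer combinations of indicator
functions of such cosets. The norm of a Fourier--Stieltjes transform on
$\Gamma$ is, by definition, the norm of the corresponding measure on the dual
group.

\begin{cohen}[{\cite{CohenId}, \cite[Ch.~3]{Rudin}}]
Every integer valued Fourier--Stieltjes transform on $\Gamma$ belongs to
$\cC(\Gamma)$.
\end{cohen}

A {\bf basic set} is a set $S=C\setminus(C_1\cup\dots\cup C_r)$, where $C$ is
a coset of an open subgroup $\Gamma_0$ and the $C_i\subset C$ are open cosets
of infinite index in $C$. Every member of the coset ring is a finite disjoint
union of basic sets: one first obtains this form with no condition on the
indices, and then cuts $C$ into cosets of a subgroup of finite index. By
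B.~H.~Neumann's lemma \cite{Neumann}, no group is covered by finitely many
cosets of subgroups of infinite index. Consequently,
\begin{equation}\label{eq:thick}
\text{$S$ contains a translate of every finite subset of $\Gamma_0$.}
\end{equation}

\section{Recovering the group}\label{sec:main}

This section contains the proof of the following theorem. Two tools are
borrowed from Sec.~\ref{sec:tools}: a description of certain homomorphisms
onto $\ell^1(Q)$, and an Euler characteristic on coset rings.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be second countable locally compact groups such that the
algebras $L^1(G)$ and $L^1(H)$ are isomorphic. Then $\iota(G)=\iota(H)$. If
this number is not zero, then $G^\flat\cong H^\flat$.
\end{theorem}

We fix an isomorphism $T$ and keep the notation of Sec.~\ref{sec:reminder}.

\subsection{Links}
A {\bf link} is a triple $\lambda=(N,K,\vphi)$ in which $N\in\cN(G)$,
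$K\in\cN(H)$, and $\vphi\colon G/N\to H/K$ is an isomorphism, taken up to
inner automorphisms. We also view $\vphi$ as a homomorphism on $G$, and write
$N_\lambda$ and $K_\lambda$ for the two subgroups. Put $\lambda\le\lambda'$ if
$K\subseteq K'$ and $\vphi'$ is, up to an inner automorphism, the composite of
$\vphi$ with $H/K\to H/K'$. The link with $N=G$ and $K=H$ is the largest one.
Since $\vphi$ identifies $\cN(G/N)$ with $\cN(H/K)$, we have:
\begin{itemize}
\item[(L)] The maps $\lambda'\mapsto N_{\lambda'}$ and
$\lambda'\mapsto K_{\lambda'}$ are order isomorphisms from the set of links
$\lambda'\ge\lambda$ onto the sets of those members of $\cN(G)$ and $\cN(H)$
which contain $N_\lambda$ and $K_\lambda$, respectively.
\end{itemize}

Let $\chi\in X(G)$ and $\psi\in X(H)$. We call the triple
$(\lambda,\chi,\psi)$ {\bf matched} if there is an invertible
$u\in\ell^1(H/K)$ such that
\begin{equation}\label{eq:matched}
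\Theta_{K,\psi}(T\mu)=u\;\vphi_*\bigl(\Theta_{N,\chi}(\mu)\bigr)\,u^{-1}
\qquad\text{for all }\mu\in M(G).
\end{equation}

\begin{lemma}\label{lem:match}
Each pair $(K,\psi)\in\cN(H)\times X(H)$ occurs in exactly one matched triple,
and so does each pair $(N,\chi)\in\cN(G)\times X(G)$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, the homomorphism $\Theta_{K,\psi}\circ T$ satisfies the
hypotheses of Prop.~\ref{prop:atoms}. This gives the first assertion.
Condition \eqref{eq:matched} is equivalent to the same condition for $T^{-1}$
and $\vphi^{-1}$, which gives the second.
\end{proof}

We write $\lambda(K,\psi)$ and $\chi(K,\psi)$ for the link and the character
matched with $(K,\psi)$. Pointwise multiplication by $\theta\in X(H/K)$ is an
automorphism of $\ell^1(H/K)$. Applying it to \eqref{eq:matched}, we find
\begin{equation}\label{eq:twist}
\lambda(K,\psi\theta)=\lambda(K,\psi),\qquad
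\chi(K,\psi\theta)=\chi(K,\psi)\cdot(\theta\circ\vphi).
\end{equation}

\begin{remark}
Suppose that both quasi-centres are trivial. Lemma~\ref{lem:match} then shows
that $G$ and $H$ are quotients of each other. It does not show that they are
isomorphic, because the link matched with $K=1$ may have $N\ne1$. For example,
let $A\neq1$ be compact with $\QZ(A)=1$, and let $G=H=A^\N$. Let $p_i$ be the
normalized Haar measure of the product of the first $i$ factors. The shift
identifies the direct summands $(\delta_e-p_1)L^1(G)$ and $(p_1-p_2)L^1(G)$.
The automorphism which exchanges them sends the continuous measure $p_1-p_2$
to a measure with an atom. For this reason we have to consider all links at
once.
\end{remark}

\subsection{Cutting the kernel into finitely many pieces}
Fix a probability measure $m$ on $G$ equivalent to Haar measure, and put
$\kappa:=\int\delta_x\times\pi(x)\,dm(x)\in M(G\times H)$. For a Borel set
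$B\subseteq G\times H$ and $\psi\in X(H)$, let
\[
\Phi_B^\psi(x):=\int_H 1_B(x,y)\,\psi(y)\,d\pi(x)(y).
\]
Changing $B$ by a $|\kappa|$-null set changes $\Phi^\psi_B$ only on a Haar
null set.

A {\bf sheet} of a link $\lambda=(N,K,\vphi)$ is a set of the form
\[
\{(x,y)\in G\times H : yK=a\,\vphi(x)\,b\},\qquad a,b\in H/K .
\]
Choose a countable union $B_\lambda$ of sheets of $\lambda$ whose
$|\kappa|$-measure is as large as possible. Adding countably many further
sheets changes it by a null set. From now on we identify sets which differ by
a $|\kappa|$-null set. Then $B_\lambda\subseteq B_{\lambda'}$ when
$\lambda\le\lambda'$, and the set belonging to the largest link is
$G\times H$.

\begin{lemma}\label{lem:band}
Let $B=B_{\lambda_1}\cap\dots\cap B_{\lambda_r}$ and
$K=K_{\lambda_1}\cap\dots\cap K_{\lambda_r}$. Then, almost everywhere on $G$,
\[
\Phi^\psi_B=\begin{cases}
\chi(K,\psi)&\text{if $\lambda(K,\psi)\le\lambda_i$ for all $i$,}\\
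0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\lambda=(N,K,\vphi)$, $\chi$ and $u$ be the data matched with $(K,\psi)$.
Each section $B_x\subseteq H$ is a countable union of cosets of $K$. Hence
\eqref{eq:matched}, applied to $\mu=\delta_x$, gives
\[
\Phi^\psi_B(x)=\chi(x)\sum u(a)\,u^{-1}(b),
\]
where the sum runs over the pairs $(a,b)\in\supp u\times\supp u^{-1}$ for
which the coset $a\vphi(x)b$ lies in $B_x$.

Suppose that $\lambda\le\lambda_i$ for all $i$. We may assume that each
$B_{\lambda_i}$ contains the countably many sheets of $\lambda$ indexed by
$\supp u\times\supp u^{-1}$. The sum is then taken over all pairs, and it
equals $1$ because summation is a character of $\ell^1(H/K)$.

If $\lambda\not\le\lambda_i$ for some $i$, then by Lemma~\ref{lem:rigid}(2) a
sheet of $\lambda$ meets a sheet of $\lambda_i$ only above a null subset of
$G$. The sum is therefore empty for almost every $x$.
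\end{proof}

Let $\cB$ be the Boolean algebra generated by the sets $B_\lambda$. The
indicator of any $B\in\cB$ is a finite integer combination of indicators of
intersections as in Lemma~\ref{lem:band}. Therefore
\[
\Phi_B^\psi=\sum_{\chi\in X(G)} n_B(\chi,\psi)\,\chi
\qquad\text{almost everywhere},
\]
where the sum is finite. The integer valued function $n_B$ on
$X(G)\times X(H)$ is uniquely determined, and it is additive in $B$. The case
$r=1$ of the lemma says that
\begin{equation}\label{eq:single}
n_{B_\lambda}(\chi,\psi)=\begin{cases}
1&\text{if $(\lambda,\chi,\psi)$ is matched,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:norm}
\mbox{}
\begin{enumerate}
\item For each $B\in\cB$, the support of $n_B$ meets the sets
$X(G)\times\{\psi\}$ and $\{\chi\}\times X(H)$ in a bounded number of points.
\item Each $n_B$ is a Fourier--Stieltjes transform on $X(G)\times X(H)$. If
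$B_1,\dots,B_s\in\cB$ are disjoint, then $\sum_k\|n_{B_k}\|\le\|T\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat an intersection $B$ as in Lemma~\ref{lem:band}. If
$n_B(\chi,\psi)\ne0$, then some triple $(\lambda,\chi,\psi)$ is matched, with
$\lambda\le\lambda_i$ for all $i$ and $K_\lambda=\bigcap K_{\lambda_i}$. By
(L), also $N_\lambda=\bigcap N_{\lambda_i}$. So each of $\chi$ and $\psi$
determines the other, by Lemma~\ref{lem:match}.

(2) Let $m^t$ be the $t$-th convolution power of $m$, and define $\kappa_t$
from $m^t$ as $\kappa$ was defined from $m$. Then $\|\kappa_t\|\le\|T\|$. The
measure $m^t$ is absolutely continuous. Since $m$ has full support,
$\int\chi\,dm^t=(\int\chi\,dm)^t$ tends to $0$ for $\chi\ne1$. Hence
\[
n_B(\chi,\psi)=\lim_{t\to\infty}\int_G\overline{\chi}\,\Phi^\psi_B\,dm^t
=\lim_{t\to\infty}\int_B\overline{\chi(x)}\,\psi(y)\,d\kappa_t(x,y).
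\]
The last integral is a Fourier--Stieltjes transform in $(\chi,\psi)$, of norm
at most $|\kappa_t|(B)$. Bounded sets of measures on the compact dual of
$X(G)\times X(H)$ are relatively weak$^*$ compact. Thus $n_B$ is a
Fourier--Stieltjes transform, and $\|n_B\|\le\liminf_t|\kappa_t|(B)$. Now
choose disjoint Borel representatives of the $B_k$ and add these inequalities.
\end{proof}

Call $B\in\cB$ {\bf negligible} if $n_{B'}=0$ for all $B'\in\cB$ contained in
$B$. The negligible sets form an ideal of $\cB$. A nonzero integer valued
transform has norm at least $1$. By Lemma~\ref{lem:norm}(2), the quotient of
$\cB$ by this ideal therefore has at most $\|T\|$ pairwise disjoint nonzero
elements, so it is a finite Boolean algebra. Let $A_1,\dots,A_s\in\cB$
represent its atoms, and put
\[
n_j:=n_{A_j},\qquad
\cF_j:=\{\lambda : A_j\setminus B_\lambda\text{ is negligible}\}.
\]
For $B\in\cB$, the function $n_B$ is the sum of those $n_j$ for which
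$A_j\setminus B$ is negligible. In particular $n_j\neq0$, and
\begin{equation}\label{eq:finite}
n_{B_\lambda}=\sum_{j:\ \lambda\in\cF_j}n_j .
\end{equation}

A {\bf filter} in a partially ordered set is a nonempty, upward closed subset
in which any two elements have a common lower bound.

\begin{lemma}\label{lem:filter}
Each $\cF_j$ is a filter. The maps $\lambda\mapsto N_\lambda$ and
$\lambda\mapsto K_\lambda$ are order isomorphisms from $\cF_j$ onto filters
$\cF_j^G\subseteq\cN(G)$ and $\cF^H_j\subseteq\cN(H)$.
\end{lemma}

\begin{proof}
The set $\cF_j$ is upward closed and contains the largest link. Let
$\lambda_1,\lambda_2\in\cF_j$. Denote by $\Lambda$ the set of links
$\nu\le\lambda_1,\lambda_2$ with $K_\nu=K_{\lambda_1}\cap K_{\lambda_2}$. We
claim that for every $B\in\cB$ contained in $B_{\lambda_1}\cap B_{\lambda_2}$,
and for all $\chi$ and $\psi$,
\begin{equation}\label{eq:refine}
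n_B(\chi,\psi)=\sum_{\nu\in\Lambda}n_{B\cap B_\nu}(\chi,\psi),
\end{equation}
with finitely many nonzero terms. By linearity we may assume that
$B=B_{\lambda_1}\cap B_{\lambda_2}\cap\dots\cap B_{\lambda_r}$. The subgroup
$K$ of Lemma~\ref{lem:band} is then the same for $B$ and for every
$B\cap B_\nu$. If the left side of \eqref{eq:refine} is $0$, so is every term
on the right. If it is $1$, then by (L) exactly one $\nu\in\Lambda$ lies above
$\lambda(K,\psi)$. Its term equals $1$ and the others vanish. This proves the
claim.

Take $B=A_j\cap B_{\lambda_1}\cap B_{\lambda_2}$. As $n_B=n_j\ne0$, there is a
$\nu\in\Lambda$ for which $A_j\cap B_\nu$ is not negligible. Then
$\nu\in\cF_j$, so $\cF_j$ is a filter. The second assertion follows by
applying (L) to common lower bounds.
\end{proof}

\subsection{Counting the pieces}
In Sec.~\ref{sec:euler} we construct, for every discrete abelian group
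$\Gamma$, an additive map $\eps\colon\cC(\Gamma)\to\Z$. It sends the indicator
of a finite coset to its cardinality, and the indicator of an infinite coset
to $0$.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Put $c_j(\psi):=\sum_\chi n_j(\chi,\psi)$. Fix $K\in\cN(H)$ and
$\psi\in X(H)$, and sum \eqref{eq:finite} over all $\chi$ and over all links
with $K_\lambda=K$. By \eqref{eq:single}, Lemma~\ref{lem:match} and
Lemma~\ref{lem:filter}, the result is
\[
1=\sum_j c_j(\psi)\,1_{\cF_j^H}(K).
\]
The indicator of a filter is a homomorphism from the monoid $(\cN(H),\cap)$ to
$(\C,\cdot)$, and distinct homomorphisms are linearly independent. Hence, for
every filter $\cF\subseteq\cN(H)$,
\begin{equation}\label{eq:columns}
\sum_{j:\ \cF^H_j=\cF}c_j=\begin{cases}
1&\text{if }\cF=\cN(H),\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $J$ be the set of indices $j$ such that $\cF_j$ has a least element, say
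$\lambda_j=(N_j,K_j,\vphi_j)$. By Lemma~\ref{lem:filter}, it is equivalent to
require that $\cF_j^G$, or that $\cF_j^H$, has a least element. For $j\in J$
consider the subgroup
\[
\Delta_j:=\{(\theta\circ\vphi_j,\theta):\theta\in X(H/K_j)\}
\subseteq X(G)\times X(H).
\]
By Lemma~\ref{lem:band} and \eqref{eq:twist}, the function $n_B$ is
$\Delta_j$-invariant whenever $B$ is a finite intersection of sets
$B_\lambda$, one of which is $B_{\lambda_j}$. By linearity, so is
$n_j=n_{A_j\cap B_{\lambda_j}}$. The measure whose transform is $n_j$ is thus
supported on the annihilator of $\Delta_j$. Therefore $n_j$ descends to an
integer valued Fourier--Stieltjes transform $\bar n_j$ on
\[
Y_j:=\bigl(X(G)\times X(H)\bigr)/\Delta_j .
\]
By the Idempotent Theorem, the integer $d_j:=\eps(\bar n_j)$ is defined.

The fibre of the projection $Y_j\to X(H)/X(H/K_j)$ over the class of $\psi$ is
the bijective image of $X(G)\times\{\psi\}$. So summing $\bar n_j$ along the
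fibres produces the function $\bar c_j$ induced by $c_j$. Lemmas
\ref{lem:norm}(1) and \ref{lem:push} give $\eps(\bar c_j)=d_j$. Now apply
$\eps$ to \eqref{eq:columns}, for the filter with least element $K$, reading
both sides as functions on $X(H)/X(H/K)$. We obtain
\[
\sum_{j\in J:\ K_j=K}d_j=\begin{cases}
\iota(H)&\text{if $K$ is the least member of $\cN(H)$,}\\
0&\text{otherwise.}
\end{cases}
\]
In the free abelian group on the isomorphism classes $\langle Q\rangle$ of
groups, this yields
\[
\sum_{j\in J}d_j\,\langle H/K_j\rangle=\iota(H)\,\langle H^\flat\rangle .
\]

The same argument applies to the sums $\sum_\psi n_j(\chi,\psi)$, the filters
$\cF^G_j$ and the projections $Y_j\to X(G)/X(G/N_j)$, this time with the
second half of Lemma~\ref{lem:match}. It shows that
\[
\sum_{j\in J}d_j\,\langle G/N_j\rangle=\iota(G)\,\langle G^\flat\rangle ,
\]
with the same integers $d_j$. Since $G/N_j\cong H/K_j$ for every $j\in J$, we
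conclude that
$\iota(G)\langle G^\flat\rangle=\iota(H)\langle H^\flat\rangle$.
\end{proof}

\subsection{Answers to Questions \ref{Q1} and \ref{Q2}}

\begin{corollary}\label{cor:finite}
Let $G$ and $H$ be second countable locally compact groups with finite
quasi-centres. If the algebras $L^1(G)$ and $L^1(H)$ are isomorphic, then
$G/\QZ(G)\cong H/\QZ(H)$. In particular, $G$ and $H$ are locally isomorphic,
and they are isomorphic if both quasi-centres are trivial.
\end{corollary}

\begin{proof}
Every member of $\cN(G)$ contains $\QZ(G)$. If the commutator $[g,x]$ lies in
the finite set $\QZ(G)$ for all $x$ near $e$, then by continuity it equals $e$
for all $x$ near $e$. Thus $\QZ(G)\in\cN(G)$, and $G^\flat=G/\QZ(G)$.
Moreover, $X(G)/X(G^\flat)$ embeds in the character group of $\QZ(G)$, so
$\iota(G)\neq0$. The same holds for $H$.
\end{proof}

\begin{corollary}
Two number fields are isomorphic if and only if the $L^1$-algebras of their
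absolute Galois groups are isomorphic.
\end{corollary}

\begin{proof}
The absolute Galois group of a number field is second countable, has trivial
centre, and determines the field by the Neukirch--Uchida theorem; see
\cite[Ch.~XII]{NSW}. An element with open centralizer is central in that
centralizer, which is itself the absolute Galois group of a number field. So
the quasi-centre is trivial, and Cor.~\ref{cor:finite} applies.
\end{proof}

The counterexamples come from Pe{\l}czy\'nski's decomposition method
\cite{Pel}.

\begin{proposition}\label{prop:examples}
\mbox{}
\begin{enumerate}
\item There is a continuum of second countable profinite abelian groups, no
two of them locally isomorphic, whose $L^1$-algebras are all isomorphic.
\item There are two second countable groups with discrete quasi-centres which
have isomorphic $L^1$-algebras and are not locally isomorphic.
\end{enumerate}
\end{proposition}

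\begin{proof}
Let $D$ be a group with $D\cong D\times\Z/2$, and let $G_1$ and $G_2$ be
compact groups each of which is a quotient of the other. The algebras
$R_i:=L^1(G_i\times D)$ satisfy $R_i\cong R_i\oplus R_i$. The normalized Haar
measure of a compact normal subgroup is a central idempotent, so
$R_1\cong R_2\oplus I$ for some algebra $I$. Hence
$R_1\oplus R_2\cong R_2\oplus R_2\oplus I\cong R_1$. By symmetry,
$R_1\oplus R_2\cong R_2$ as well.

For (1), take $D=(\Z/2)^\N$. For each set $P$ of odd primes, put
$G_P:=\widehat\Z^\N\times\prod_{p\in P}(\Z/p)^\N$. These groups are all
quotients of each other. An odd prime $p$ lies in $P$ exactly when every
neighbourhood of $e$ in $G_P\times D$ contains a subgroup of order $p$.

For (2), let $D$ be the discrete group $\bigoplus_\N\Z/2$. The free profinite
group $F$ of rank two is torsion-free, and its open subgroups have trivial
centre \cite{RZ}. It maps onto the affine group $E=\Z_3\rtimes\Z_3^\times$,
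which has trivial quasi-centre and contains an involution. Take $G_1=F^\N$ and
$G_2=F^\N\times E^\N$. Both groups $G_i\times D$ have quasi-centre $D$, and
only the second has subgroups of order two in every neighbourhood of $e$.
\end{proof}

\section{The two tools}\label{sec:tools}

\subsection{An Euler characteristic on coset rings}\label{sec:euler}
Let $\cK$ be the abelian group generated by the isomorphism classes $[\Gamma]$
of locally compact abelian groups, subject to the relations
\begin{equation}\label{eq:relation}
[\Gamma]=r\,[\Gamma_0]\qquad
\text{if $\Gamma_0\subseteq\Gamma$ is open of finite index $r$.}
\end{equation}
We tacitly bound the cardinalities of the groups. The following construction
is of the same kind as A.~Kuber's computation of the Grothendieck ring of a
module \cite{Kuber}.

\begin{lemma}\label{lem:euler}
There is an additive map $\eu\colon\cC(\Gamma)\to\cK$ which sends the
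indicator of a coset of an open subgroup $\Gamma_0$ to $[\Gamma_0]$.
\end{lemma}

\begin{proof}
Suppose that $\sum_i k_i1_{C_i}=0$, where $C_i$ is a coset of $\Gamma_i$. We
must show that $\sum_ik_i[\Gamma_i]=0$. Sort the terms by the commensurability
class of the subgroup $\Gamma_i\subseteq\Gamma$. We claim that each of the
resulting partial sums is zero.

If not, choose a class which is maximal, for inclusion up to finite index,
among the classes with nonzero partial sum. Let $\Gamma_0$ be the intersection
of the $\Gamma_i$ in this class. Its partial sum is a nonzero constant on some
coset $C$ of $\Gamma_0$. The cosets which occur in the other nonzero partial
sums either miss $C$ or meet it in cosets of infinite index. By Neumann's
lemma they do not cover $C$, a contradiction.

It remains to consider a single class. Here we cut each $C_i$ into cosets of
$\bigcap_i\Gamma_i$ and use \eqref{eq:relation}.
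\end{proof}

The map which sends $[\Gamma]$ to $|\Gamma|$ if $\Gamma$ is finite, and to $0$
otherwise, respects \eqref{eq:relation}. We define
$\eps\colon\cC(\Gamma)\to\Z$ as its composite with $\eu$.

\begin{lemma}\label{lem:push}
Let $p\colon\Gamma\to\Gamma'$ be a homomorphism of discrete abelian groups.
Suppose that the support of $n\in\cC(\Gamma)$ meets the fibres of $p$ in a
bounded number of points, and let $p_*n$ be the sum of $n$ along the fibres.
Then $p_*n\in\cC(\Gamma')$ and $\eps(p_*n)=\eps(n)$.
\end{lemma}

\begin{proof}
Decomposing the nonzero level sets of $n$, we may assume that $n$ is the
indicator of a basic set $S\subseteq C$, where $C$ is a coset of $\Gamma_0$.
By \eqref{eq:thick} and the hypothesis, $\Gamma_0\cap\ker p$ is finite. By
inclusion and exclusion, $1_S$ is an integer combination of indicators of
cosets $C'$ of subgroups $\Gamma_1\subseteq\Gamma_0$. For these,
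$p_*1_{C'}=|\Gamma_1\cap\ker p|\cdot1_{p(C')}$, and both assertions are
clear.
\end{proof}

\subsection{Local homomorphisms}
We begin with two ways of recognizing that maps into $Q$ are conjugate.

\begin{lemma}\label{lem:rigid}
\mbox{}
\begin{enumerate}
\item Let $\alpha(x),\beta(x)\in Q$ tend to $e$ as $x\to e$ in $G$. Let
$w\in\ell^1(Q)$ be such that
$\delta_{\alpha(x)}w\,\delta_{\beta(x)}^{-1}\to w$ in norm. Then each
$b\in\supp w$ satisfies $\alpha(x)b=b\beta(x)$ for all $x$ near $e$.
\item Let $\QZ(Q)=1$, and let $\vphi,\vphi'\colon G\to Q$ be continuous
surjective homomorphisms. If $\vphi'(x)=a\vphi(x)b$ for all $x$ in a set of
positive measure, then $\vphi'(x)=a\vphi(x)a^{-1}$ for all $x\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x$ near $e$, the point $\alpha(x)b\beta(x)^{-1}$ lies in the finite
set on which $|w|>|w(b)|/2$. It tends to $b$, so it eventually equals $b$.

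(2) If the equation holds on $A$, then $\vphi'$ and
$\vphi'':=a\vphi(\cdot)a^{-1}$ agree on $AA^{-1}$, which is a neighbourhood of
$e$ by Steinhaus' theorem. Let $g\in G$. Comparing the values at $gxg^{-1}$,
we see that $\vphi'(g)^{-1}\vphi''(g)$ commutes with $\vphi'(x)$ for all $x$
near $e$. The map $\vphi'$ is open by the open mapping theorem. Hence this
element lies in $\QZ(Q)=1$.
\end{proof}

The next proof uses the majority vote argument familiar from homomorphism
testing \cite{BLR}.

\begin{lemma}\label{lem:pexider}
Let $h,k,l\colon G\to Q$ be Borel maps such that $h(x)=k(xy^{-1})\,l(y)$ on a
subset of $G\times G$ of positive measure. Then there are an open
neighbourhood $U$ of $e$ and a continuous map $\vphi\colon U\to Q$ with the
following properties.
\begin{enumerate}
\item $\vphi(gg')=\vphi(g)\vphi(g')$ whenever $g,g',gg'\in U$.
\item For every compact neighbourhood $V\subseteq U$ of $e$ there is an
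$x_0\in G$ such that $h(x_0g)=h(x_0)\vphi(g)$ for a set of $g\in V$ of
positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|\cdot|$ for right Haar measure. Approximating by rectangles, we find
Borel sets $A,B\subseteq G$ of finite positive measure such that the equation
holds on a set $W\subseteq A\times B$ of measure greater than
$0.99\,|A|\,|B|$. Translation is continuous in $L^1$. So for all $g$ in some
open neighbourhood $U$ of $e$, the pairs $(x,y)\in W$ with $(xg,yg)\in W$ form
a set of measure greater than $0.98\,|A|\,|B|$. Every such pair satisfies
\[
h(x)^{-1}h(xg)=l(y)^{-1}l(yg).
\]
By Fubini's theorem there is an element $\vphi(g)\in Q$, necessarily unique,
such that
\[
A_g:=\{x\in A : xg\in A,\ h(xg)=h(x)\vphi(g)\}
\]
has measure greater than $0.98\,|A|$. If $g,g',gg'\in U$, then
$A_g\cap A_{g'}g^{-1}$ has measure greater than $0.96\,|A|$, so it meets
$A_{gg'}$. This proves (1).

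By Lusin's theorem, $h$ is continuous on a compact set $A'\subseteq A$ with
$|A'|>0.9\,|A|$. Each $A_g$ contains a point $x$ with $x,xg\in A'$. Uniform
continuity on $A'$ now shows that $\vphi$ is continuous at $e$, and hence on
$U$ by (1). Finally, (2) follows from Fubini's theorem applied to
$\{(x,g)\in A\times V:x\in A_g\}$.
\end{proof}

\subsection{Homomorphisms onto $\ell^1(Q)$}
Extracting point maps from the atomic part of an operator on $L^1$ is an idea
found in Kalton's work \cite{Kalton}. The conclusion below is analogous to the
criterion of Ioana, Popa and Vaes \cite[Thm.~3.1]{IPV} for an isomorphism of
group von Neumann algebras to be group-like. We use neither result.

\begin{proposition}\label{prop:atoms}
Let $\QZ(Q)=1$, and let $\Theta\colon M(G)\to\ell^1(Q)$ be a surjective
homomorphism of algebras. Suppose that the family $\rho(x):=\Theta(\delta_x)$
is bounded and Borel, and that $\Theta(\mu)=\int\rho(x)\,d\mu(x)$ for all
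$\mu$. Then there are $N\in\cN(G)$, $\chi\in X(G)$, an isomorphism
$\vphi\colon G/N\to Q$ and an invertible $u\in\ell^1(Q)$ such that
\[
\Theta(\mu)=u\;\vphi_*\bigl(\Theta_{N,\chi}(\mu)\bigr)\,u^{-1}
\qquad\text{for all }\mu\in M(G).
\]
Moreover, $N$ and $\chi$ are unique, and $\vphi$ is unique up to an inner
automorphism.
\end{proposition}

\begin{proof}
\emph{A local homomorphism.} The set $\{(x,a):\rho(x)(a)\ne0\}$ is Borel, and
its sections over $G$ are countable and nonempty. By the Lusin--Novikov
theorem \cite[Thm.~18.10]{Kechris}, there are Borel maps
$h_0,h_1,\ldots\colon G\to Q$ with $\supp\rho(x)=\{h_i(x):i\ge0\}$. As
$\rho(x)=\rho(xy^{-1})\rho(y)$, every pair $(x,y)$ satisfies one of the
countably many equations $h_0(x)=h_i(xy^{-1})h_j(y)$. So
Lemma~\ref{lem:pexider} applies to $h=h_0$, and provides
$\vphi\colon U\to Q$. Fix a compact symmetric neighbourhood $V$ of $e$ with
$V^2\subseteq U$. For $x\in U$ and $w\in\ell^1(Q)$, put
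\[
x\cdot w:=\rho(x)\,w\,\delta_{\vphi(x)}^{-1}.
\]
Let $E$ be the space of those $w$ for which $x\cdot w\to w$ in norm as
$x\to e$.

\emph{A nonzero element of $E$.} By Lemma~\ref{lem:pexider}(2), for some $x_0$
the function $g\mapsto\rho(x_0g)\bigl(h(x_0)\vphi(g)\bigr)$ is not almost
everywhere zero on $V$. Let $f$ be its complex conjugate on $V$, extended by
zero. With $dg$ a left Haar measure, define
\[
u:=\int f(g)\,\rho(g)\,\delta_{\vphi(g)}^{-1}\,dg .
\]
The value of $\rho(x_0)u$ at $h(x_0)$ is $\int|f|^2\,dg$, so $u\neq0$. For
$x\in V$, the element $x\cdot u$ is given by the same integral with
$f(x^{-1}g)$ in place of $f(g)$. Hence $x\mapsto x\cdot u$ is norm continuous
on $V$. In particular, $x\cdot u\in E$ for all $x$ in the interior of $V$.

\emph{The map $\vphi$ is open at $e$.} By norm continuity, the elements
$g\cdot u$ with $g\in V$ are all supported in one countable set. Let
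$V'\subseteq V$ be a compact symmetric neighbourhood of $e$, and cover $G$ by
countably many sets $x_iV'$. For $g\in V'$ we have
$\rho(x_ig)u=\rho(x_i)(g\cdot u)\delta_{\vphi(g)}$. Hence there is a countable
set $Z\subseteq Q$ such that every $\rho(x)u$, and therefore every
$\Theta(\mu)u$, is supported in $Z\vphi(V')$. Since $\Theta$ is surjective,
these elements include all left translates of $u$. Thus $Z\vphi(V')=Q$. By
Baire's theorem, the compact set $\vphi(V')$ has an interior point, so
$\vphi(V'V')=\vphi(V')^{-1}\vphi(V')$ is a neighbourhood of $e$. As
$\QZ(Q)=1$, it follows that
\begin{equation}\label{eq:central}
\text{if $b\in Q$ commutes with $\vphi(x)$ for all $x$ near $e$, then $b=e$.}
\end{equation}

\emph{The element $u$ is invertible and spans $E$.} Choose $a$ with
$u(a)\neq0$. For a probability density $f'$ supported in $V$, put
\[
v:=\int f'(g)\,\delta_{\vphi(g)}\,\delta_a^{-1}\,\rho(g^{-1})\,dg .
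\]
As above, $\delta_{\vphi(x)}v\,\rho(x)^{-1}\to v$ in norm as $x\to e$. For
$w\in E$ it follows that $\delta_{\vphi(x)}(vw)\delta_{\vphi(x)}^{-1}\to vw$.
Lemma~\ref{lem:rigid}(1) and \eqref{eq:central} then show that
$vw\in\C\delta_e$. Furthermore,
\[
(vu)(e)=\int f'(g)\,(g^{-1}\cdot u)(a)\,dg,
\]
which is nonzero if the support of $f'$ is close enough to $e$. After
rescaling $v$, we therefore have $vu=\delta_e$. In $\ell^1(Q)$ a one-sided
inverse is two-sided, because this algebra embeds in the finite von Neumann
algebra of the discrete group $Q$; this is Kaplansky's theorem
\cite{Kaplansky}. So $uv=\delta_e$, and every $w\in E$ satisfies
$w=u(vw)\in\C u$. Consequently there is a continuous function $\chi$, defined
near $e$ and with $\chi(e)=1$, such that
\begin{equation}\label{eq:monomial}
u^{-1}\rho(x)\,u=\chi(x)\,\delta_{\vphi(x)}
\end{equation}
for all $x$ near $e$.

\emph{From local to global.} Let $g\in G$, and put $w:=u^{-1}\rho(g)u$. For
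$x$ near $e$, Eq.~\eqref{eq:monomial} gives
\[
\delta_{\vphi(gxg^{-1})}\,w\,\delta_{\vphi(x)}^{-1}
=\chi(x)\,\chi(gxg^{-1})^{-1}\,w ,
\]
and the right side tends to $w$. Let $b,b'\in\supp w$. By
Lemma~\ref{lem:rigid}(1), $b^{-1}b'$ commutes with $\vphi(x)$ for $x$ near
$e$, so $b=b'$ by \eqref{eq:central}. Thus $w$ is a nonzero multiple of a
point mass, and we may use \eqref{eq:monomial} to define $\chi$ and $\vphi$ on
all of $G$. Both are homomorphisms and are continuous at $e$. Since $\rho$ is
bounded, $\chi$ is unitary. Let $N:=\ker\vphi$. Integrating
\eqref{eq:monomial}, we obtain
$u^{-1}\Theta(\mu)u=\vphi_*(\Theta_{N,\chi}(\mu))$. As $\Theta$ is surjective,
so is $\vphi$. By the open mapping theorem, $\vphi$ induces an isomorphism
$G/N\cong Q$.

\emph{Uniqueness.} The character is recovered as $\chi(x)=\sum_a\rho(x)(a)$.
If $\vphi'$ and $u'$ give a second solution, then $w:=u'^{-1}u$ satisfies
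$\delta_{\vphi'(x)}w\,\delta_{\vphi(x)}^{-1}=w$ for all $x$. By the two parts
of Lemma~\ref{lem:rigid}, the homomorphisms $\vphi,\vphi'\colon G\to Q$ are
conjugate. In particular, they have the same kernel.
\end{proof}

\section{Classifying the group algebras of abelian groups}\label{sec:abelian}

For abelian groups the full Euler characteristic of Lemma~\ref{lem:euler} is
available, and it leads to a complete answer. No countability assumption is
needed. We say that $\Gamma$ {\bf virtually embeds} in $\Gamma'$ if some open
subgroup of finite index in $\Gamma$ is isomorphic to an open subgroup of
$\Gamma'$. We call $\Gamma$ {\bf scalable} if it has two isomorphic open
subgroups of different finite indices.

\begin{theorem}\label{thm:abelian}
Let $G$ and $H$ be locally compact abelian groups, with Pontryagin duals
$\Gamma$ and $\Gamma'$. The algebras $L^1(G)$ and $L^1(H)$ are isomorphic if
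and only if
\begin{enumerate}
\item each of $\Gamma$ and $\Gamma'$ virtually embeds in the other, and
\item $[\Gamma]=[\Gamma']$ in $\cK$.
\end{enumerate}
If $\Gamma$ is not scalable, these conditions hold if and only if $\Gamma$ and
$\Gamma'$ have isomorphic open subgroups of the same finite index.
\end{theorem}

\begin{proof}
Suppose that the algebras are isomorphic. Cohen's theorem (\cite{CohenHom},
\cite[Ch.~4]{Rudin}) provides a homeomorphism
$\alpha\colon\Gamma'\to\Gamma$ and a finite partition of $\Gamma'$ into
members of the coset ring, on each of which $\alpha$ is the restriction of a
continuous affine map defined on an open coset. We may take the pieces to be
basic sets $S_i\subseteq C_i$, with the affine map $\alpha_i$ defined on
$C_i$. Since $\alpha$ is injective, so is $\alpha_i$, by \eqref{eq:thick}.
Since $\alpha$ is open on $S_i$, the map $\alpha_i$ is a homeomorphism onto an
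open coset. Inclusion and exclusion now gives
$\eu(1_{\alpha(S_i)})=\eu(1_{S_i})$, and summing over $i$ yields (2). By
Neumann's lemma, some $C_i$ has finite index in $\Gamma'$ and some
$\alpha_j(C_j)$ has finite index in $\Gamma$. This yields (1).

For the converse we compute with isomorphism classes of algebras under direct
sum. Let $a(\Lambda)$ be the class of the $L^1$-algebra of the dual of
$\Lambda$. If $\Lambda_0\subseteq\Lambda$ is open, then $a(\Lambda_0)$ is a
summand of $a(\Lambda)$. If it has finite index $r$, then restricting Fourier
transforms to its cosets shows that $a(\Lambda)=r\,a(\Lambda_0)$. Put
$a:=a(\Gamma)$ and $a':=a(\Gamma')$. Call two groups commensurable if they
have isomorphic open subgroups of finite index.

Assume first that $\Gamma$ is not scalable. If $\Lambda$ is commensurable with
$\Gamma$, through subgroups $\Lambda_0\cong\Gamma_0$, put
$\operatorname{vol}(\Lambda):=[\Lambda:\Lambda_0]/[\Gamma:\Gamma_0]$.
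Intersecting two choices of $\Lambda_0$ shows that this is well defined. Put
$\operatorname{vol}(\Lambda):=0$ for all other groups. The function
$\operatorname{vol}$ respects \eqref{eq:relation}, so (2) forces
$\operatorname{vol}(\Gamma')=1$. Hence $\Gamma$ and $\Gamma'$ have isomorphic
open subgroups of equal finite index, and $a=a'$. This also proves the last
assertion of the theorem. The case in which $\Gamma'$ is not scalable is
symmetric.

Assume now that both groups are scalable. We argue as Cuntz does for infinite
projections \cite{Cuntz}. By (2), there is a finite sum $c$ of classes
$a(\Lambda)$ such that $a+c=a'+c$. Each relation \eqref{eq:relation} involves
a single commensurability class, so we may take every $\Lambda$ which occurs
in $c$ to be commensurable with $\Gamma$ or with $\Gamma'$. Let
$\Gamma_1\cong\Gamma_2$ be open subgroups of $\Gamma$ of finite indices
$r<r'$, and put $x:=a(\Gamma_1)$. Then $a=rx=r'x$, so $a=a+z$ for every
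multiple $z$ of $(r'-r)x$. By (1), every group occurring in $c$ virtually
embeds in $\Gamma_1$. Hence $c$ is a summand of some such $z$, and
$a=a+z=a'+z$. By symmetry, $a'=a+z'$ for some $z'$. Therefore
\[
a=a'+z=a+z'+z=a+z'=a'.\qedhere
\]
\end{proof}

The dual of a torsion-free group has no proper open subgroup of finite index,
and a group with commutative $L^1$-algebra is abelian. We thus obtain the
following extension of the consequence of the Beurling--Helson theorem quoted
in the introduction.

\begin{corollary}
Let $G$ be a torsion-free locally compact abelian group, and let $H$ be any
locally compact group. If the algebras $L^1(G)$ and $L^1(H)$ are isomorphic,
then $G\cong H$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BH} A.~Beurling and H.~Helson, \emph{Fourier--Stieltjes transforms
with bounded powers}, Math. Scand. \textbf{1} (1953), 120--126.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld, \emph{Self-testing/correcting
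with applications to numerical problems}, J. Comput. System Sci. \textbf{47}
(1993), 549--595.

\bibitem{BM} M.~Burger and S.~Mozes, \emph{Groups acting on trees: from local
to global structure}, Publ. Math. IH\'ES \textbf{92} (2000), 113--150.

\bibitem{CohenId} P.~J.~Cohen, \emph{On a conjecture of Littlewood and
idempotent measures}, Amer. J. Math. \textbf{82} (1960), 191--212.

\bibitem{CohenHom} P.~J.~Cohen, \emph{On homomorphisms of group algebras},
Amer. J. Math. \textbf{82} (1960), 213--226.

\bibitem{Cuntz} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann.
of Math. \textbf{113} (1981), 181--197.

\bibitem{Greenleaf} F.~P.~Greenleaf, \emph{Norm decreasing homomorphisms of
group algebras}, Pacific J. Math. \textbf{15} (1965), 1187--1219.

\bibitem{IPV} A.~Ioana, S.~Popa and S.~Vaes, \emph{A class of superrigid group
von Neumann algebras}, Ann. of Math. \textbf{178} (2013), 231--286.

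\bibitem{Johnson} B.~E.~Johnson, \emph{The uniqueness of the (complete) norm
topology}, Bull. Amer. Math. Soc. \textbf{73} (1967), 537--539.

\bibitem{Kalton} N.~J.~Kalton, \emph{The endomorphisms of $L_p$
$(0\le p\le1)$}, Indiana Univ. Math. J. \textbf{27} (1978), 353--381.

\bibitem{KW} N.~J.~Kalton and G.~V.~Wood, \emph{Homomorphisms of group
algebras with norm less than $\sqrt2$}, Pacific J. Math. \textbf{62} (1976),
439--460.

\bibitem{Kaplansky} I.~Kaplansky, \emph{Fields and rings}, University of
Chicago Press, 1969.

\bibitem{Kawada} Y.~Kawada, \emph{On the group ring of a topological group},
Math. Japon. \textbf{1} (1948), 1--5.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical descriptive set theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Kuber} A.~Kuber, \emph{Grothendieck rings of theories of modules},
Ann. Pure Appl. Logic \textbf{166} (2015), 369--407.

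\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem{Neumann} B.~H.~Neumann, \emph{Groups covered by permutable subsets},
J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Pel} A.~Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces},
Studia Math. \textbf{19} (1960), 209--228.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed.,
Springer, 2010.

\bibitem{Rudin} W.~Rudin, \emph{Fourier analysis on groups}, Interscience,
1962.

\bibitem{Stokke} R.~Stokke, \emph{Homomorphisms of convolution algebras},
J. Funct. Anal. \textbf{261} (2011), 3665--3695.

\bibitem{Wendel51} J.~G.~Wendel, \emph{On isometric isomorphism of group
algebras}, Pacific J. Math. \textbf{1} (1951), 305--311.

\bibitem{Wendel52} J.~G.~Wendel, \emph{Left centralizers and isomorphisms of
group algebras}, Pacific J. Math. \textbf{2} (1952), 251--261.

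\bibitem{Wood} G.~V.~Wood, \emph{Small isomorphisms between group algebras},
Glasgow Math. J. \textbf{33} (1991), 21--28.

\end{thebibliography}

\end{document}
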